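\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\bP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{Residual Conjugacy Classes of Stationary Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a noncompact, locally compact, second countable group with an admissible measure $\mu$, and let $Z$ be a Polish space with at least two points. We show that a generic $\mu$-stationary measure on the shift space $Z^G$ is an ergodic, essentially free extension of the Poisson boundary, on whose fibers the boundary stabilizers act ergodically. No entropy assumption is needed.

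We then prove that some measure conjugacy class is residual if and only if the Poisson boundary has a smallest essentially free extension. For countable groups this happens exactly when the boundary action is itself essentially free. When it is not, every class is meager, and stationary actions cannot be classified by countable structures on any residual set.

Finally, we show that the dichotomy for countable groups fails for the automorphism group of a regular tree. This group has a generic stationary action although its boundary stabilizers are noncompact.
\end{abstract}

\tableofcontents

\section{Introduction}

We study two questions about stationary actions of a group: what a typical one looks like, and when the typical ones are all the same. We first recall what is known, starting with the measure preserving case.

\subsection{Genericity}

A property of the points of a Polish space is \emph{generic} if it holds on a residual set. Halmos~\cite{Ha} proved that weak mixing is generic among measure preserving transformations. Glasner and King~\cite{GK} showed that such questions may equally well be asked in a space of shift invariant measures.

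Although generic transformations share many properties, they are far from isomorphic to each other. By a theorem of del Junco~\cite{dJ}, a generic transformation is disjoint from any given one, so every conjugacy class is meager. Foreman and Weiss~\cite{FW} proved that, for every countably infinite amenable group, conjugacy of measure preserving actions is generically turbulent in the sense of Hjorth~\cite{Hj}. In particular, all classes are again meager.

\subsection{Stationarity}

Throughout, $G$ is a noncompact, locally compact, second countable group, and $\mu$ is an \emph{admissible} probability measure on $G$. This means that some convolution power of $\mu$ is absolutely continuous, and that the support of $\mu$ generates $G$ as a closed semigroup. On a countable group every generating measure is admissible. A probability measure $\xi$ on a $G$-space is \emph{stationary} if $\int g\xi\,d\mu(g)=\xi$. The basic example is the Poisson boundary $(B,\beta)$ of $(G,\mu)$.

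Genericity for stationary measures was first studied by Bowen, Hartman and Tamuz~\cite{BHT}. Their main theorem concerns the space $\cP_\mu(Z^G)$ of stationary measures on the shift $Z^G$, with the weak* topology. It assumes that $G$ is countable, that $\mu$ has finite Shannon entropy, and that $Z$ is a perfect Polish space. It says that a generic measure is an ergodic, essentially free extension of $B$, and is measurably conjugate to $B$ if the action on $B$ is essentially free. When that action is not essentially free, they show that the class of $B$ is not dense, but do not decide whether another class is residual.

\subsection{Main results}

We remove the three assumptions, and characterize the existence of a residual class.

\subsubsection{Spaces of measures}

Let $Z$ be any Polish space with at least two points. Let $Z^G$ be the space of measurable maps $G\to Z$, modulo Haar null sets, with the topology of local convergence in measure and the action by left translations. For countable $G$ this is the usual shift space.

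A \emph{free extension} is an essentially free stationary space that has $(B,\beta)$ as a factor. We write $G_b$ for the stabilizer of $b\in B$.

\begin{thm}[Generic measures]\label{thm:generic}
A generic $\nu\in\cP_\mu(Z^G)$ is an ergodic free extension, and for almost every $b\in B$ the group $G_b$ acts ergodically on the fiber measure $\nu_b$. In particular, a generic $\nu$ is measurably conjugate to the Poisson boundary if and only if the boundary action is essentially free.
\end{thm}

Call a free extension \emph{smallest} if it is a factor of every free extension.

\begin{thm}[Residual classes]\label{thm:residual}
The following are equivalent.
\begin{enumerate}
\item Some measure conjugacy class in $\cP_\mu(Z^G)$ is residual.
\item Some measure conjugacy class in $\cP_\mu(Z^G)$ is not meager.
\item There is a smallest free extension.
\end{enumerate}
In this case the smallest free extension is unique up to conjugacy, and its class is the residual one.
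\end{thm}

\subsubsection{Countable groups}

Any two stationary spaces have a canonical joining, the join of Furstenberg and Glasner~\cite{FG}. We call them \emph{disjoint} if they have no other stationary joining. The next result is a stationary form of del Junco's theorem.

\begin{thm}[Generic disjointness]\label{thm:disjoint}
Let $G$ be countable and let $(W,\omega)$ be any stationary space. Then a generic $\nu\in\cP_\mu(Z^G)$ is disjoint from $\omega$.
\end{thm}

It implies that the sufficient condition of \cite{BHT} for a residual class is also necessary.

\begin{thm}[Dichotomy]\label{thm:dichotomy}
Let $G$ be countable. If the action on the Poisson boundary is essentially free, then its conjugacy class is residual in $\cP_\mu(Z^G)$. Otherwise, the factors of any given stationary space form a meager subset of $\cP_\mu(Z^G)$, and in particular every conjugacy class is meager.
\end{thm}

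Alpeev~\cite{Al} proved that, for a generic $\mu$ in the total variation topology, the boundary action is essentially free if $G$ is $C^*$-simple, and is not essentially free otherwise. A generic $\mu$ has full support and infinite entropy. Theorem~\ref{thm:dichotomy} applies to such measures, and gives:

\begin{cor}
A countably infinite group $G$ is $C^*$-simple if and only if $\cP_\mu(\{0,1\}^G)$ has a residual conjugacy class for a generic $\mu$.
\end{cor}

\subsubsection{Spaces of actions}

For countable $G$, let $A_\mu(G,X,\xi)$ be the space of stationary actions on a standard nonatomic probability space $(X,\xi)$. We give it the very weak topology of \cite{BHT}, which is generated by the functions $a\mapsto\xi(A\cap a(g)A')$.

\begin{thm}[Turbulence]\label{thm:turbulence}
Let $G$ be countable. If the boundary action is essentially free, then the conjugation action of $\Aut(X,\xi)$ on $A_\mu(G,X,\xi)$ has a residual orbit. Otherwise it is generically turbulent, and so conjugacy is not classifiable by countable structures on any residual set.
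\end{thm}

\subsubsection{Groups that are not discrete}

It is natural to guess that Theorem~\ref{thm:dichotomy} holds for all $G$, at least up to compact stabilizers. This is false.

\begin{thm}\label{thm:tree}
Let $G$ be the automorphism group of the $(q+1)$-regular tree, where $q\ge2$. Fix a vertex $o$, and let $\mu$ be normalized Haar measure on $\{g: go\text{ is adjacent to }o\}$. Then the boundary stabilizers are noncompact, and $\cP_\mu(Z^G)$ has a residual conjugacy class.
\end{thm}

The generic action is explicit: choose a random end, and then order the $q$ children of each vertex at random. For a general nondiscrete group we do not have a criterion for condition (3) of Theorem~\ref{thm:residual} in terms of the stabilizers.

\subsection{Sources of the arguments}

For countable $G$ and perfect $Z$, dropping the entropy assumption from the theorem of \cite{BHT} only requires a different proof that the extensions of $B$ form a $G_\delta$ set. Our density theorem (Theorem~\ref{thm:dense}) is a relative, locally compact version of the one in \cite{BHT}, and follows their method of painting names along a hyperfinite exhaustion.

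The proof of Theorem~\ref{thm:residual} uses an entropy-free form of Ornstein's finitely determined processes~\cite{Or}, together with the Baire category approach to joinings of Burton and Rothstein~\cite{BR}. It is modeled on the equivalence of prime and atomic models in logic; see \cite{BBHU}. The example in Theorem~\ref{thm:tree} was suggested by the isomorphism theorem of Hoffman and Rudolph~\cite{HR} for uniformly $q$-to-one endomorphisms. The use of zero entropy and Bernoulli actions in \S\ref{sec:disjoint}, and the interpolation that gives turbulence, have precedents in \cite{FW}.

\section{Definitions and preliminaries}

\subsection{Stationary spaces}

A \emph{stationary space} $(X,\xi)$ is a standard Borel space with a Borel $G$-action and a stationary probability measure. Such a measure is quasi-invariant. We discard invariant null sets freely. We also use without comment that a map which commutes almost everywhere with each $g\in G$ agrees almost everywhere with one that is equivariant on an invariant conull Borel set \cite[Proposition B.5]{Zi84}. A \emph{factor map} is an equivariant map that carries one measure to the other, and a \emph{conjugacy} is an invertible factor map. The selection theorems that we use are in \cite{KeBook}.

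By Varadarajan's theorem, $X$ embeds equivariantly in a compact metric space with a continuous action. So stabilizers are closed, and we may take $X$ to be a Polish $G$-space whenever a topology is needed. In that case $\cP_\mu(X)$ is closed in the space $\cP(X)$ of probability measures, with the weak* topology defined by $C_b(X)$, and is therefore Polish.

For a Polish space $X$, let $\cD(X)\subset C_b(X)$ be a countable set that is uniformly dense in the continuous functions on some metrizable compactification of $X$. It is dense in $L^2(\theta)$ for every $\theta\in\cP(X)$. We fix a probability measure $p$ on $G$ that is equivalent to Haar measure.

We will need a simple case of the conservativity of stationary actions; see \cite{AB} for the general statement.

\begin{lem}\label{lem:recurrent}
Let $(X,\xi)$ be stationary. Let $A\subset X$ be a Borel set such that $\{g:gx\in A\}$ is relatively compact for every $x\in X$. Then $\xi(A)=0$. In particular, free orbits are null.
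\end{lem}

\begin{proof}
The function $g\mapsto\int\ind_A(gx)\,d\xi(x)$ is continuous and harmonic, and vanishes at infinity by dominated convergence. By the maximum principle it is constant, and hence zero.
\end{proof}

\subsection{The Poisson boundary}\label{sec:boundary}

We use the following standard facts. For the first two see \cite{Fu,BS}.

\begin{itemize}
\item[(B1)] The map sending $\psi\in L^\infty(B,\beta)$ to $g\mapsto g\beta(\psi)$ is an isometry onto the bounded harmonic functions. Consequently $B$ is ergodic, the densities $dg\beta/d\beta$ span a dense subspace of $L^1(\beta)$, and $\sup_g\beta(gE)=1$ whenever $\beta(E)>0$.

\item[(B2)] For every stationary space $(X,\xi)$ there is an essentially unique equivariant map $b\mapsto\xi_b\in\cP(X)$ with $\xi=\int\xi_b\,d\beta(b)$. Conversely, the barycenter of an equivariant map $B\to\cP(X)$ is stationary.

\item[(B3)] The action on $B$ is amenable \cite{Zi78}. Hence almost every $G_b$ is amenable \cite{AEG}, and there are Borel maps $b\mapsto\kappa_n^b\in\cP(G)$ with $\|g\kappa_n^b-\kappa_n^{gb}\|\to0$ for almost every $(g,b)$. This is Reiter's condition for amenable actions \cite{ADR,Ka}, after passing to a subsequence.
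\end{itemize}

If $B$ is not a point then $\beta$ is nonatomic. Indeed, if there are atoms, those of largest mass form a finite invariant set. By ergodicity $\beta$ is then invariant, and (B1) makes $B$ a point.

The measure $\xi_b$ is $G_b$-invariant. By uniqueness, forming $\xi_b$ commutes with factor maps. We write
\[
\widetilde\xi=\int\delta_b\times\xi_b\,d\beta(b),
\]
which is a stationary measure on $B\times X$.

An \emph{extension} is a stationary space with a factor map $\pi\colon(X,\xi)\to(B,\beta)$. In this case $\pi_*\xi_b=\delta_b$, so the $\xi_b$ are the fiber measures of $\pi$. Since $g\xi=\int\xi_b\,dg\beta(b)$, it follows that
\begin{equation}\label{eq:RN}
\frac{dg\xi}{d\xi}=\frac{dg\beta}{d\beta}\circ\pi .
\end{equation}

A stationary measure $\xi$ is \emph{fiberwise ergodic} if $\xi_b$ is $G_b$-ergodic for almost every $b$. This property passes to factors. It implies ergodicity: for an invariant set $A$, the function $b\mapsto\xi_b(A)\in\{0,1\}$ is invariant, and hence constant.

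\subsection{Joinings}

A \emph{joining} of $(X,\xi)$ and $(X',\xi')$ is a stationary measure on $X\times X'$ with marginals $\xi$ and $\xi'$. The set $J(\xi,\xi')$ of joinings always contains the \emph{join}
\[
\xi\curlyvee\xi'=\int\xi_b\times\xi'_b\,d\beta(b).
\]
On Polish $G$-spaces, Prokhorov's theorem gives the following compactness property. If $\xi_n\to\xi$, $\xi_n'\to\xi'$ and $\lambda_n\in J(\xi_n,\xi_n')$, then a subsequence of $(\lambda_n)$ converges to an element of $J(\xi,\xi')$.

\begin{lem}\label{lem:glue}
\begin{enumerate}
\item If $(X,\xi)$ is an extension and $\lambda=\int\delta_x\times\lambda^x\,d\xi(x)$ is a joining of $\xi$ with another stationary measure, then $x\mapsto\lambda^x$ is equivariant.
\item Let $\lambda_i$ be stationary measures on $W\times X_i$, for $1\le i\le N$, with the same marginal $\omega$ on $W$. Then some stationary measure on $W\times X_1\times\dots\times X_N$ projects to every $\lambda_i$.
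\end{enumerate}
\end{lem}

\begin{proof}
Applying \eqref{eq:RN} to both $\xi$ and $\lambda$ gives $g\lambda=\int\delta_x\times\lambda^x\,dg\xi(x)$. A change of variables gives $g\lambda=\int\delta_x\times g\lambda^{g^{-1}x}\,dg\xi(x)$. Uniqueness of disintegration proves (1).

For (2), disintegrate each $\widetilde\lambda_i$ over the extension $(B\times W,\widetilde\omega)$. By (1) the product of the $N$ conditional measures is equivariant. So the relatively independent product over $\widetilde\omega$ is stationary. Now forget the coordinate in $B$.
\end{proof}

We refer to (2) as \emph{gluing} over $\omega$. Gluing twice lifts any joining of a factor of $\xi$ and a factor of $\xi'$ to a joining of $\xi$ and $\xi'$. Hence disjointness passes to factors.

\subsection{The shift space}\label{sec:shift}

From now on $Y=Z^G$. Embed $Z$ in the Hilbert cube $Q=[0,1]^\N$, and let $d\le1$ be a compatible metric on $Q$. The topologies of $Y\subset Q^G$ are given by
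\[
D(y,y')=\int d(y(h),y'(h))\,dp(h).
\]
Both spaces are Polish, and the action $(gy)(h)=y(g^{-1}h)$ is continuous; see \cite{Mo}.

Let $(X,\xi)$ be stationary, and let $L^0(X,Z)$ be the Polish space of measurable maps $X\to Z$ with convergence in measure. A Borel map $f\colon X\to Z$ defines an equivariant Borel map
\[
\hat f\colon X\to Y,\qquad \hat f(x)(h)=f(h^{-1}x).
\]
By Fubini's theorem and quasi-invariance, $f_n\to f$ in measure implies $\hat f_n\to\hat f$ in measure. For the same reasons, $\hat f=\hat f'$ almost everywhere implies $f=f'$ almost everywhere. All of this also holds with $Q$ in place of $Z$.

The next lemma provides a substitute for evaluation at the identity.

\begin{lem}\label{lem:ev}
For every $\nu\in\cP_\mu(Y)$ there is a Borel map $\ev\colon Y\to Z$ such that the invariant set $Y_0=\{y:\widehat{\ev}(y)=y\}$ is conull.
\end{lem}

\begin{proof}
Choose a Borel map $u\colon Y\times G\to Z$ such that $u(y,\cdot)$ represents $y$. For all $y$ and $k$, we have $u(ky,h_0)=u(y,k^{-1}h_0)$ for almost every $h_0$. By Fubini's theorem we can fix $h_0$ so that this holds for almost every $(y,k)$. Put $\ev(y)=u(h_0y,h_0)$ and substitute $k=h_0h^{-1}$.
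\end{proof}

It follows that every factor map $\varphi$ onto $(Y,\nu)$ is of the form $\hat f$, with $f=\ev\circ\varphi$. Applying this to $\varphi=\hat f$ shows that any $f$ equals $\ev\circ\hat f$ almost everywhere. So $f$ and its translates are measurable with respect to $\hat f$, modulo null sets.

\section{Three $G_\delta$ conditions}

In this section we prove:

\begin{thm}\label{thm:Gdelta}
The essentially free measures, the extensions, and the fiberwise ergodic measures each form a $G_\delta$ subset of $\cP_\mu(Y)$.
\end{thm}

The following lemma takes the place of the semicontinuity of Furstenberg entropy.

\begin{lem}\label{lem:cont}
Let $\Phi\colon B\times Y\to\R$ be bounded, Borel, and continuous in the second variable. Then $\nu\mapsto\widetilde\nu(\Phi)$ is continuous on $\cP_\mu(Y)$. Consequently, for a stationary measure $\xi$ on a Polish $G$-space $X$, the map $\nu\mapsto\nu\curlyvee\xi$ is continuous.
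\end{lem}

\begin{proof}
If $\psi=dg\beta/d\beta$ and $\phi\in C_b(Y)$, then $\widetilde\nu(\psi\otimes\phi)=g\nu(\phi)$, which is continuous in $\nu$. By (B1), $\widetilde\nu(\psi\otimes\phi)$ is therefore continuous in $\nu$ for every $\psi\in L^1(\beta)$.

Let $\nu_n\to\nu$, $|\Phi|\le1$ and $\epsilon>0$. Choose a compact set $K\subset Y$ to which all these measures give mass at least $1-\epsilon$. The map $b\mapsto\Phi(b,\cdot)|_K$ takes values in the separable space $C(K)$, so we can approximate it by simple maps. Together with Tietze's theorem, this gives a finite sum $\Phi'=\sum_i\ind_{E_i}\otimes\phi_i$, with $\phi_i\in C_b(Y)$ and $|\Phi'|\le1$, such that
\[
\int\sup_{y\in K}|\Phi(b,y)-\Phi'(b,y)|\,d\beta(b)<\epsilon.
\]
The integrals of $\Phi$ and $\Phi'$ against $\widetilde\nu$, or against any $\widetilde\nu_n$, differ by at most $3\epsilon$. Also $\widetilde\nu_n(\Phi')\to\widetilde\nu(\Phi')$. This proves the first claim. For the second, take $\Phi(b,y)=\int\phi(y,x)\,d\xi_b(x)$ with $\phi\in C_b(Y\times X)$.
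\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gdelta}]
\emph{Freeness.} For compact $K\subset G\setminus\{e\}$, the set of points fixed by some element of $K$ is closed. Its measure is an upper semicontinuous function of $\nu$, and so vanishes on a $G_\delta$ set. Countably many such $K$ cover $G\setminus\{e\}$.

\emph{Extensions.} For a Borel set $E\subset B$, the function
\[
\nu\mapsto\inf_{\phi\in C_b(Y)}\int|\ind_E(b)-\phi(y)|\,d\widetilde\nu(b,y)
\]
is upper semicontinuous by Lemma~\ref{lem:cont}. These functions vanish for all $E$ in a countable generating algebra exactly when $b=\pi(y)$ holds $\widetilde\nu$-almost everywhere, for some Borel map $\pi$. Such a $\pi$ is a factor map, because $\widetilde\nu$ is quasi-invariant. Conversely, a factor map $\pi$ has this property because $\pi_*\nu_b=\delta_b$.

\emph{Fiberwise ergodicity.} Let $\Pi_b$ be the projection of $L^2(\nu_b)$ onto the $G_b$-invariant vectors. For $\phi\in\cD(Y)$ put
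\[
V_\phi(\nu)=\int\|\Pi_b\phi\|^2\,d\beta(b)-\int\nu_b(\phi)^2\,d\beta(b)\ \ge\ 0 .
\]
The measure $\nu$ is fiberwise ergodic exactly when all the $V_\phi(\nu)$ vanish. So it suffices to show that $V_\phi$ is upper semicontinuous.

Choose Borel maps $\gamma_i\colon B\to G$ such that $\{\gamma_i(b)\}_{i\in\N}$ is a dense subset of $G_b$. The vector $\Pi_b\phi$ is the point of least norm in the closed convex hull of the $G_b$-orbit of $\phi$. Hence
\[
\int\|\Pi_b\phi\|^2\,d\beta(b)=\inf_c\int\Big(\sum_i c_i(b)\,\phi(\gamma_i(b)y)\Big)^2d\widetilde\nu(b,y),
\]
where $c$ ranges over the Borel maps from $B$ to the countable set of finitely supported rational probability vectors. On the other hand,
\[
\int\nu_b(\phi)^2\,d\beta(b)=\sup_{\psi\in L^\infty(\beta)}\int\big(2\psi(b)\phi(y)-\psi(b)^2\big)\,d\widetilde\nu(b,y).
\]
By Lemma~\ref{lem:cont}, the first expression is upper semicontinuous and the second is lower semicontinuous.
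\end{proof}

\section{Dense sets of factors and conjugates}

The main technical results of this section are the following.

\begin{thm}\label{thm:dense}
Let $(X,\xi)$ be a free extension, realized on a Polish $G$-space, and let $\nu\in\cP_\mu(Y)$. Every $\lambda\in J(\xi,\nu)$ is a weak* limit of measures $(\id,\hat f)_*\xi$ with $f\in L^0(X,Z)$. In particular, the factors $\hat f_*\xi$ are dense in $\cP_\mu(Y)$.
\end{thm}

\begin{thm}\label{thm:conjugates}
Suppose that $B$ is not a point, or that $G$ is not discrete. Then the measures conjugate to any given free extension are dense in $\cP_\mu(Y)$.
\end{thm}

We first cut the orbits into large pieces, each with a root. We then choose a name at each root and copy it across the piece. Finally, we change the names slightly so that they determine the point.

\subsection{Roots from amenability}

\begin{lem}\label{lem:roots}
Let $(X,\xi)$ be an extension. After discarding an invariant null set, there are Borel maps $r_n\colon X\to X$ and $t_n\colon X\to G$, for $n\ge0$, with the following properties.
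\begin{enumerate}
\item $x=t_n(x)r_n(x)$, and $r_0$ takes countably many values on each orbit.
\item If $r_n(x)=r_n(x')$, then $r_{n+1}(x)=r_{n+1}(x')$ and $t_{n+1}(x)t_{n+1}(x')^{-1}=t_n(x)t_n(x')^{-1}$.
\item If $x'\in Gx$, then $r_n(x)=r_n(x')$ for all large $n$.
\end{enumerate}
If $X$ is essentially free, then the measures $(r_n)_*\xi$ are nonatomic, and we may assume that
\begin{equation}\label{eq:local}
r_n(gx)=r_n(x)\quad\Longrightarrow\quad t_n(gx)=g\,t_n(x).
\end{equation}
\end{lem}

\begin{proof}
By \cite{Ke92} there is a Borel set $S$ that meets each orbit in a nonempty countable set. The orbit relation is Borel, so the Lusin--Novikov theorem gives a Borel retraction $r_0\colon X\to S$ with $r_0(x)\in Gx$.

Let $\zeta_n^x$ be the image of the measure $\kappa_n^{\pi(x)}$ of (B3) under $h\mapsto r_0(h^{-1}x)$. It is a probability measure on $S\cap Gx$, and
\[
\|\zeta_n^x-\zeta_n^{gx}\|\le\|g\kappa_n^{\pi(x)}-\kappa_n^{g\pi(x)}\|.
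\]
So the invariant set of those $x$ for which $\|\zeta_n^{gx}-\zeta_n^{g'x}\|\to0$ for almost every $(g,g')$ is conull. On this set the averages $\bar\zeta_n^x=\int\zeta_n^{gx}\,dp(g)$ satisfy $\|\bar\zeta_n^x-\bar\zeta_n^{x'}\|\to0$ for all $x'\in Gx$. Thus the countable equivalence relation induced on $S$ is amenable. By the Connes--Feldman--Weiss theorem \cite{CFW}, off an invariant $(r_0)_*\xi$-null set it is an increasing union of finite Borel equivalence relations $R_n$. We take $R_0$ to be equality.

Fix a Borel linear order on $S$, and let $r_n(x)$ be the least element of the $R_n$-class of $r_0(x)$. For $x,x'$ in the same orbit, choose $s(x,x')\in G$ with $s(x,x')x'=x$. The set of choices is $\sigma$-compact, so $s$ can be taken to be Borel. Define
\[
t_0(x)=s(x,r_0(x)),\qquad t_{n+1}(x)=t_n(x)\,s(r_n(x),r_{n+1}(x)).
\]
Properties (1)--(3) follow. In the free case, \eqref{eq:local} follows from (1). Each fiber of $r_n$ lies in one orbit, and so is null by Lemma~\ref{lem:recurrent}.
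\end{proof}

\subsection{Copying names}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take $\ev$ and $Y_0$ from Lemma~\ref{lem:ev}, and $r_n,t_n$ from Lemma~\ref{lem:roots}. By Lemma~\ref{lem:glue}, on an invariant conull set we have $\lambda^{gx}=g\lambda^x$ and $\lambda^x(Y_0)=1$. Choose a Borel map $U$ with values in $Y_0$ such that, for $x$ in this set, $U(x,\cdot)$ sends Lebesgue measure on $[0,1]$ to $\lambda^x$.

It suffices to approximate the integrals of finitely many functions $\Phi_1,\dots,\Phi_k$ on $X\times Y$ that are bounded by $1$ and $1$-Lipschitz in $y$. Let $\epsilon>0$. By property (3) of Lemma~\ref{lem:roots}, we can fix $n$ with
\begin{equation}\label{eq:large}
(p\times\xi)\{(h,x):r_n(h^{-1}x)\ne r_n(x)\}<\epsilon .
\end{equation}

Partition $X$ into $N$ Borel sets $S_j$, each of $(r_n)_*\xi$-measure $1/N$. Let $u_1,\dots,u_N$ be independent and uniform in $[0,1]$, and define a random map $\sigma\colon X\to Y_0$ by
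\[
\sigma(x)=t_n(x)\,U(r_n(x),u_j)\qquad\text{when }r_n(x)\in S_j .
\]
For each $x$, the law of $\sigma(x)$ is $t_n(x)\lambda^{r_n(x)}=\lambda^x$. So $\int\Phi_i(x,\sigma(x))\,d\xi(x)$ has mean $\lambda(\Phi_i)$. It is a sum of $N$ independent terms bounded by $1/N$, so its variance is at most $1/N$. For large $N$ we can therefore fix the $u_j$ so that all $k$ integrals are within $\epsilon$ of their means.

Let $f=\ev\circ\sigma$. If $r_n(h^{-1}x)=r_n(x)$, then $\sigma(h^{-1}x)=h^{-1}\sigma(x)$ by \eqref{eq:local}. Since $\sigma(x)\in Y_0$, for almost every such $h$ we get
\[
\hat f(x)(h)=\ev(h^{-1}\sigma(x))=\sigma(x)(h).
\]
By \eqref{eq:large}, $\int D(\hat f(x),\sigma(x))\,d\xi(x)<\epsilon$. So $\int\Phi_i(x,\hat f(x))\,d\xi(x)$ is within $2\epsilon$ of $\lambda(\Phi_i)$ for every $i$.

The last statement follows by taking $\lambda=\xi\curlyvee\nu$.
\end{proof}

\subsection{Generators}

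The first case of the next proof is in the spirit of Kuntz's theorem on two-set generators~\cite{Ku}.

\begin{proof}[Proof of Theorem~\ref{thm:conjugates}]
Let $(X,\xi)$ be a free extension. For a Borel set $A\subset X$ and $\epsilon>0$, let $O(A,\epsilon)$ be the set of $f\in L^0(X,Z)$ such that $\|\ind_A-\phi\circ\hat f\|_1<\epsilon$ for some $\phi\in C_b(Y)$. This set is open, and does not change if bounded Borel $\phi$ are allowed.

We will show that it is dense. Then, by Baire's theorem, $\hat f$ generates the measure algebra of $X$ for a dense set of $f$. For these $f$ the measure $\hat f_*\xi$ is conjugate to $\xi$. Since $f\mapsto\hat f_*\xi$ is continuous, Theorem~\ref{thm:dense} completes the proof.

Fix $f$ and $0<\delta<1/2$.

\emph{Case 1: $B$ is not a point.} Let $E\subset X$ be the preimage of a subset of $B$ with measure in $(0,\delta)$. By (B1) there is $g$ with $\xi(gE)>1-\epsilon$. Choose distinct $z_0,z_1\in Z$. Let $f'=f$ off $E$. For $x\in E$, let $f'(x)=z_1$ if $gx\in A$, and $f'(x)=z_0$ otherwise. The set $\{x:f'(g^{-1}x)=z_1\}$ is measurable with respect to $\hat f'$, and agrees with $A$ on $gE$. So $f'\in O(A,\epsilon)$, while $\xi(f'\ne f)<\delta$.

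\emph{Case 2: $G$ is not discrete.} We may assume that $f$ takes values in a finite set $Z_0\subset Z$ with at least two elements. Identify $Z_0$ with the standard basis of $\R^{Z_0}$, and let $\tau$ be a permutation of $Z_0$ with no fixed point.

Haar measure is nonatomic, so there are Borel sets $C_j\subset G$ with $\ind_{C_j}\to\delta$ in the weak* topology of $L^\infty(G)$. Let $E_j=t_0^{-1}(C_j)$. Fix $x$. By Lemma~\ref{lem:roots}, $G$ splits into countably many Borel sets, on each of which $t_0(h^{-1}x)=h^{-1}k$ for a constant $k\in G$. This has two consequences.
\begin{itemize}
\item The functions $h\mapsto\ind_{E_j}(h^{-1}x)$ converge weak* to $\delta$.
\item The map $h\mapsto t_0(h^{-1}x)$ pulls null sets back to null sets. By Fubini's theorem and quasi-invariance, $(t_0)_*\xi$ is absolutely continuous. Hence $\xi(E_j)\to\delta$.
\end{itemize}

Let $f_j=\tau\circ f$ on $A\cap E_j$ and $f_j=f$ elsewhere, and put
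\[
F=f+\delta\,\ind_A\cdot(\tau\circ f-f)\colon X\to\R^{Z_0}.
\]
Then $\ind_A=\chi\circ F$, where $\chi(v)=(1-\|v\|_\infty)/\delta$.

For a compact neighborhood $V$ of $e$, let $M_VF(x)$ be the Haar average of $F(h^{-1}x)$ over $h\in V$. As $V$ shrinks, $M_VF\to F$ in $L^1(\xi)$. So we can fix $V$ with $\|\ind_A-\chi\circ M_VF\|_1<\epsilon$. By the first consequence above, $M_Vf_j\to M_VF$ pointwise and boundedly. As $M_Vf_j$ is a function of $\hat f_j$, we conclude that $f_j\in O(A,\epsilon)$ for large $j$. By the second, $\xi(f_j\ne f)<2\delta$ for large $j$.
\end{proof}

\subsection{A fiberwise ergodic free extension}

Since $B$ is ergodic, either almost every $G_b$ is compact or almost every $G_b$ is noncompact.

\begin{lem}\label{lem:model}
There is a fiberwise ergodic free extension $(X,\xi)$. If the stabilizers $G_b$ are compact, it can be chosen so that each $\xi_b$ is carried by one $G_b$-orbit.
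\end{lem}

\begin{proof}
The group $G$ has an essentially free, mixing, probability preserving action $\Omega$ \cite[Remark 1.1]{KPV}. Every noncompact closed subgroup acts ergodically on $\Omega$. So if the stabilizers are noncompact, take $X=B\times\Omega$.

Suppose that they are compact, and apply Lemma~\ref{lem:roots} to $B$. For $b,b'$ in the same orbit, let $\rho(b,b')$ be the eventual value of $t_n(b)t_n(b')^{-1}$. Then
\[
\rho(b,b')b'=b,\qquad \rho(b,b')\rho(b',b'')=\rho(b,b''),\qquad\rho(b,b)=e .
\]
Hence $G$ acts on $X=\{(b,k):k\in G_b\}$ by
\[
g(b,k)=\big(gb,\;gk\rho(b,gb)\big).
\]
The group $G_b$ acts on the fiber over $b$ by left translation. So the action of $G$ is free, and each fiber is one $G_b$-orbit.

With $c=\rho(b,gb)$ we have $gkc=(gc)(c^{-1}kc)$. Thus $g$ maps the fiber over $b$ by an isomorphism $G_b\to G_{gb}$ followed by a left translation. The Haar probability measures $\xi_b$ of the fibers are therefore equivariant, and we let $\xi=\int\xi_b\,d\beta(b)$.
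\end{proof}

\subsection{Generic measures}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We check that the three $G_\delta$ sets of Theorem~\ref{thm:Gdelta} are dense. Fiberwise ergodic measures are dense by Theorem~\ref{thm:dense} and Lemma~\ref{lem:model}. Free extensions are dense by Theorem~\ref{thm:conjugates}, unless $G$ is discrete and $B$ is a point.

In that remaining case every stationary measure is an extension. Given $\nu$, replace each coordinate independently, with probability $\delta$, by a uniformly chosen element of $\{z_0,z_1\}$. The resulting measure is stationary and tends to $\nu$ as $\delta\to0$. For $g\ne e$ there are infinitely many disjoint pairs $\{h,g^{-1}h\}$, and almost surely the two coordinates of some pair are replaced by different letters. So the new measure is essentially free.

This proves the first statement. If $B$ is essentially free, fiberwise ergodicity says that almost every $\nu_b$ is a point mass. The factor map to $B$ is then a conjugacy. Conversely, if a generic measure is conjugate to $B$, then $B$ is essentially free because a generic measure is.
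\end{proof}

\section{Residual conjugacy classes}

The purpose of this section is to prove Theorem~\ref{thm:residual}. For $\nu,\nu'\in\cP_\mu(Y)$ let
\[
\bar d(\nu,\nu')=\inf_{\lambda\in J(\nu,\nu')}\int D(y,y')\,d\lambda(y,y').
\]
Gluing shows that $\bar d$ satisfies the triangle inequality. Call $\nu$ \emph{finitely determined} if $\nu_n\to\nu$ in $\cP_\mu(Y)$ implies $\bar d(\nu_n,\nu)\to0$. Equivalently, $\nu$ has open neighborhoods of arbitrarily small $\bar d$-diameter. So the finitely determined measures form a $G_\delta$ set. We will show that they are exactly the common factors of all free extensions.

\subsection{Perturbing a marginal}

\begin{lem}\label{lem:open}
Let $\lambda\in\cP_\mu(Y\times Y)$ have first marginal $\nu$, and let $\nu_n\to\nu$ in $\cP_\mu(Y)$. Then there are $\lambda_n\in\cP_\mu(Y\times Y)$ with first marginals $\nu_n$ such that $\lambda_n\to\lambda$.
\end{lem}

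\begin{proof}
It suffices to show that each open neighborhood $O$ of $\lambda$ contains a stationary measure with first marginal $\nu_n$, for all large $n$.

Fix a free extension $\xi$ on a Polish $G$-space $X$. On $W=Y\times X$ put $\eta=\nu\curlyvee\xi$ and $\eta_n=\nu_n\curlyvee\xi$. Then $(W,\eta)$ is a free extension, and $\eta_n\to\eta$ by Lemma~\ref{lem:cont}. Glue $\eta$ and $\lambda$ over $\nu$, and apply Theorem~\ref{thm:dense} to the result. This gives $f\colon W\to Z$ with $(\pr_Y,\hat f)_*\eta\in O$.

The finite valued maps whose level sets have $\eta$-null boundaries are dense in $L^0(W,Z)$. So we may assume that $f$ is continuous at $\eta$-almost every point. By quasi-invariance, for almost every $w$, the map $f$ is continuous at $h^{-1}w$ for almost every $h$. At such a $w$ the map $\hat f$ is continuous, by dominated convergence. The continuous mapping theorem now gives
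\[
(\pr_Y,\hat f)_*\eta_n\to(\pr_Y,\hat f)_*\eta .
\]
The measures on the left are stationary, with first marginals $\nu_n$.
\end{proof}

\subsection{Finitely determined measures}

\begin{lem}\label{lem:fd}
Let $\nu\in\cP_\mu(Y)$. If the set of $\nu'\in\cP_\mu(Y)$ that have $\nu$ as a factor is not meager, then $\nu$ is finitely determined.
\end{lem}

\begin{proof}
Choose a countable family $\mathcal F$ of continuous maps $Y\to Q$ that is dense in $L^0((Y,\theta),Q)$ for every $\theta\in\cP(Y)$. It can be built from truncations of elements of $\cD(Y)$. For $f\in\mathcal F$ the map $\hat f\colon Y\to Q^G$ is continuous, and so is $c_f(y,y')=D(y,\hat f(y'))$.

Fix $\epsilon>0$, and let
\[
M_f=\{\nu'\in\cP_\mu(Y):\lambda(c_f)\le\epsilon\text{ for some }\lambda\in J(\nu,\nu')\}.
\]
This set is closed, by the compactness property of joinings. If $\nu$ is a factor of $\nu'$, the factor map has the form $\hat f_0$. Approximating $f_0$ by some $f\in\mathcal F$ shows that $\nu'\in M_f$. So, by hypothesis, some $M_f$ has an interior point $\nu'$. Choose $\lambda\in J(\nu,\nu')$ with $\lambda(c_f)\le\epsilon$.

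Let $\nu_n\to\nu$, and take $\lambda_n\to\lambda$ from Lemma~\ref{lem:open}. The second marginals $\nu_n'$ converge to $\nu'$. So for large $n$ we have $\lambda_n(c_f)<2\epsilon$ and $\nu_n'\in M_f$. Glue $\lambda_n$, over $\nu_n'$, to a joining that witnesses $\nu_n'\in M_f$. The triangle inequality in $Q^G$ gives $\bar d(\nu_n,\nu)<3\epsilon$.
\end{proof}

\begin{lem}\label{lem:graph}
Let $\nu\in\cP_\mu(Y)$ be finitely determined, and let $\xi$ be a free extension on a Polish $G$-space $X$. Then a generic element of the nonempty compact space $J(\xi,\nu)$ is carried by the graph of a factor map $X\to Y$.
\end{lem}

\begin{proof}
Let $O_\epsilon$ be the set of $\lambda\in J(\xi,\nu)$ such that $\int D(F(x),y)\,d\lambda<\epsilon$ for some Borel map $F\colon X\to Y$. The first marginal is fixed, so for each $F$ this integral is continuous in $\lambda$, by the theorems of Lusin and Tietze. Hence $O_\epsilon$ is open.

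Let $\lambda\in J(\xi,\nu)$. Theorem~\ref{thm:dense} gives maps $f_n$ with $(\id,\hat f_n)_*\xi\to\lambda$. The measures $\nu_n=(\hat f_n)_*\xi$ converge to $\nu$, and so $\bar d(\nu_n,\nu)\to0$. Gluing over $\nu_n$ gives $\lambda_n\in J(\xi,\nu)$ with
\[
\int D(\hat f_n(x),y)\,d\lambda_n(x,y)\to0 .
\]
Therefore $\lambda_n\to\lambda$, and $\lambda_n\in O_\epsilon$ for large $n$. So $O_\epsilon$ is dense.

If $\lambda\in\bigcap_kO_{1/k}$, then $y$ is almost surely a function of $x$. This function is equivariant by Lemma~\ref{lem:glue}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
Any two finitely determined free extensions in $\cP_\mu(Y)$ are conjugate. Indeed, by Lemma~\ref{lem:graph}, a generic joining of them is a graph over each of the two coordinates.

Clearly (1) implies (2). Assume (2). By Theorem~\ref{thm:generic}, a nonmeager class contains a free extension $\nu$. It is finitely determined by Lemma~\ref{lem:fd}, and hence smallest by Lemma~\ref{lem:graph}. This proves (3). It also shows that a residual class consists of smallest free extensions.

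Assume (3), and let $(X,\xi)$ be smallest. By Theorem~\ref{thm:generic}, $\xi$ is a factor of a generic measure. So every $\hat f_*\xi$ is finitely determined, by Lemma~\ref{lem:fd}. These measures are dense by Theorem~\ref{thm:dense}, so the finitely determined measures form a dense $G_\delta$ set. A generic measure is therefore a finitely determined free extension, and (1) follows from the first paragraph.

For uniqueness, use the alphabet $[0,1]$. If $f\colon X\to[0,1]$ is a Borel injection, then $\hat f$ is a conjugacy by \S\ref{sec:shift}. By the previous paragraph, every smallest free extension is thus conjugate to a finitely determined free extension in $\cP_\mu([0,1]^G)$. Any two of these are conjugate.
\end{proof}

\section{Disjointness for countable groups}\label{sec:disjoint}

In this section $G$ is countably infinite, and we prove Theorems~\ref{thm:disjoint} and~\ref{thm:dichotomy}. We first construct one disjoint pair of free extensions. Density then gives many pairwise disjoint measures in every open set, and a fixed space cannot be correlated with all of them.

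\subsection{A disjoint pair}

We use three facts about an infinite countable amenable group $H$.
\begin{itemize}
\item It has an essentially free probability preserving action of zero entropy \cite{DHZ}.
\item The entropy of a finite valued $H$-process is the infimum, over nonempty finite $F\subset H$, of the Shannon entropy of the coordinates in $F$ divided by $|F|$ \cite{DFR}.
\item The only invariant coupling of a zero entropy action with a Bernoulli shift is the product \cite{GTW}. By ergodic decomposition, the former need not be ergodic.
\end{itemize}

\begin{prop}\label{prop:pair}
There are two disjoint free extensions.
\end{prop}

\begin{proof}
Let $(\Omega,\bP)$ be the Bernoulli shift $[0,1]^G$. One of the two extensions is $B\times\Omega$. It suffices to find a free extension $(X,\xi)$ such that every $\lambda\in J(\xi,\bP)$ satisfies $\lambda_b=\xi_b\times\bP$ almost everywhere. This is enough because, under the fiber measure at $b$ of a joining with $B\times\Omega$, the coordinate in $B$ equals $b$.

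\emph{Case 1: the stabilizers are finite.} Let $X$ be as in Lemma~\ref{lem:model}, so that each $\xi_b$ is uniform on a finite set. Let $\lambda\in J(\xi,\bP)$. The second marginal of $\lambda_b$ is $\bP$, that is, $\int\lambda^x\,d\xi_b(x)=\bP$. So almost every $\lambda^x$ has a bounded density $1+v(x)$ with respect to $\bP$. By Lemma~\ref{lem:glue}, $v$ is an equivariant map into the space $L^2_0(\Omega)$ of functions of mean zero. Thus $v_*\xi$ is stationary.

Let $v_0\in L^2_0(\Omega)$ be nonzero, and let $A$ be the ball of radius $\|v_0\|/2$ around it. On $A$ we have $\langle\cdot,v_0\rangle\ge\|v_0\|^2/2$. Since $\Omega$ is mixing, $\{g:gw\in A\}$ is finite for every $w\in L^2_0(\Omega)$. So $v_*\xi(A)=0$ by Lemma~\ref{lem:recurrent}. By separability $v=0$ almost everywhere, as required.

\emph{Case 2: the stabilizers are infinite.} Let $\X=\{0,1\}^\N$. For almost every $b$ the group $G_b$ is infinite and amenable. So there is a $G_b$-invariant, essentially free measure $\theta^b$ of zero entropy on $\X^{G_b}$.

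We may choose $\theta^b$ measurably. To see this, regard it as a measure on $\X^G$, by giving the coordinates outside $G_b$ a fixed value. The requirements on $(b,\theta^b)$ then define a Borel set. For the entropy requirement, apply the infimum formula to the process of the first $k$ digits, for each $k$. The Jankov--von Neumann theorem gives a selection, which is Borel on an invariant conull set.

For $g\in G$, the translate $g\theta^{g^{-1}b}$ is a measure on the configurations over $gG_{g^{-1}b}=G_bg$. It depends only on $b$ and the coset $G_bg$, because $\theta^{g^{-1}b}$ is invariant under $G_{g^{-1}b}$. Define
\[
\vartheta_b=\prod_{G_bg\in G_b\backslash G}g\theta^{g^{-1}b}\ \in\ \cP(\X^G).
\]
Since $hg\theta^{g^{-1}b}=(hg)\theta^{(hg)^{-1}hb}$, we have $h\vartheta_b=\vartheta_{hb}$. So $X=B\times\X^G$, with $\xi_b=\delta_b\times\vartheta_b$, is an extension. It is essentially free because $\vartheta_b$ projects to $\theta^b$.

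The group $G_b$ preserves each coset. Its action on the factor indexed by $G_bg$ is the action of $g^{-1}G_bg$ on $\theta^{g^{-1}b}$, transported by conjugation. So $\vartheta_b$ is a countable product of zero entropy $G_b$-actions, and has zero entropy. The restriction of $\Omega$ to $G_b$ is a Bernoulli shift. If $\lambda\in J(\xi,\bP)$, then $\lambda_b$ is a $G_b$-invariant coupling of $\xi_b$ and $\bP$. It is therefore their product.
\end{proof}

\subsection{Disjointness from a given space}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
For stationary measures $\eta,\eta'$ on Polish $G$-spaces $X,X'$, and for $\psi\in\cD(X)$ and $\phi\in\cD(X')$, let
\[
o_{\psi,\phi}(\eta,\eta')=\max_{\lambda\in J(\eta,\eta')}\lambda(\psi\otimes\phi)-\min_{\lambda\in J(\eta,\eta')}\lambda(\psi\otimes\phi).
\]
These countably many functions are upper semicontinuous, by the compactness property of joinings. They all vanish exactly when $\eta$ and $\eta'$ are disjoint.

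In particular, the disjoint pairs form a $G_\delta$ subset of $\cP_\mu(Y)^2$. It is dense by Proposition~\ref{prop:pair} and Theorem~\ref{thm:dense}, since disjointness passes to factors. By Baire's theorem, for every nonempty open $U\subset\cP_\mu(Y)$ and every $N$, there are $\nu^1,\dots,\nu^N\in U$ with $\nu^i$ and $\nu^j$ disjoint whenever $i\ne j$.

Realize $\omega$ on a Polish $G$-space $W$. Fix $\psi\in\cD(W)$, $\phi\in\cD(Y)$ and $\epsilon>0$. It suffices to show that the open set $\{\nu:o_{\psi,\phi}(\omega,\nu)<2\epsilon\}$ is dense. Suppose that it misses a nonempty open set $U$, and choose $\nu^1,\dots,\nu^N\in U$ as above. There are joinings $\lambda_i\in J(\omega,\nu^i)$ with
\[
|\lambda_i(\psi\otimes\phi)-(\omega\curlyvee\nu^i)(\psi\otimes\phi)|\ge\epsilon .
\]

Glue them over $\omega$ to get a stationary measure $\Lambda$ on $W\times Y^N$. In $L^2(\widetilde\Lambda)$ consider the functions
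\[
v_i(b,w,y_1,\dots,y_N)=\phi(y_i)-\nu_b^i(\phi).
\]
Their norms are at most $\|\phi\|_\infty$. They are orthogonal, since by disjointness $\Lambda_b$ projects to $\nu_b^i\times\nu_b^j$ for $i\ne j$. Moreover
\[
\langle\psi,v_i\rangle=\lambda_i(\psi\otimes\phi)-\int\omega_b(\psi)\nu_b^i(\phi)\,d\beta(b)
\]
has absolute value at least $\epsilon$. Bessel's inequality gives $N\epsilon^2\le\|\psi\|_\infty^2\|\phi\|_\infty^2$, which is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The first statement is contained in Theorem~\ref{thm:generic}. For the second, suppose that the factors of some $(W,\omega)$ form a nonmeager set. By Theorems~\ref{thm:generic} and~\ref{thm:disjoint}, one of them, $\nu$, is essentially free and disjoint from $\omega$. Then $\nu$ is disjoint from itself, so $\nu\curlyvee\nu$ is the diagonal joining. Hence almost every $\nu_b$ is a point mass $\delta_{y(b)}$. The map $b\mapsto y(b)$ is a factor map from $B$ onto the essentially free space $(Y,\nu)$. So $B$ is essentially free.
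\end{proof}

\section{The space of actions}

Let $G$ be countably infinite, and write $A_\mu=A_\mu(G,X,\xi)$. We use two results of \cite{BHT}. First, $A_\mu$ is Polish and $\Aut(X,\xi)$ acts continuously on it. Second, by their correspondence principle, a conjugacy invariant property is residual (respectively, meager) in $A_\mu$ if and only if it is so in $\cP_\mu([0,1]^G)$. Neither result assumes finite entropy.

Let $U$ be an open neighborhood of $a\in A_\mu$, and let $V$ be a neighborhood of the identity in $\Aut(X,\xi)$. The \emph{local orbit} of $a$ is the set of actions reachable from $a$ by finitely many conjugations by elements of $V$, without leaving $U$. The point $a$ is \emph{turbulent} if all its local orbits are somewhere dense. The action is \emph{generically turbulent} if a generic point is turbulent and has a dense, meager orbit. By Hjorth's theorem \cite{Hj}, this excludes classification by countable structures on any residual set.

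\begin{prop}\label{prop:turbulent}
If $a\in A_\mu$ is a free extension, then $a$ is turbulent and its orbit is dense.
\end{prop}

\begin{proof}
Fix a finite set $F\subset G$ containing $e$. For $f\colon X\to\{1,\dots,k\}$, let $\Theta(a,f)$ be the vector of the measures of the sets
\begin{equation}\label{eq:sets}
\{x:f(x)=i,\ f(a(g)^{-1}x)=i'\},\qquad g\in F,\quad 1\le i,i'\le k .
\end{equation}
Then $\Theta(TaT^{-1},f)=\Theta(a,f\circ T)$. As $F$, $f$ and $\epsilon$ vary, the sets
\[
U=\{a':\|\Theta(a',f)-\Theta(a,f)\|_\infty<\epsilon\},\qquad V=\{T:\xi(f\circ T\ne f)<\epsilon\}
\]
run through neighborhood bases at $a$ and at the identity. Note that every map with the same law as $f$ has the form $f\circ T$.

Given $a'$ and $f$, Theorem~\ref{thm:dense} gives $f'$ with $\Theta(a,f')$ arbitrarily close to $\Theta(a',f)$. Changing $f'$ on a small set makes its law equal to that of $f$. This changes $\Theta(a,f')$ little, because the maps $a(g)$ are nonsingular. So the orbit of $a$ is dense.

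It now suffices to show that every $TaT^{-1}\in U$ lies in the local orbit defined by $U$ and $V$. Let $f'=f\circ T$, and take the maps $r_n$ of Lemma~\ref{lem:roots} for the action $a$. Choose $n$ so large that
\[
\delta:=\max_{g\in F}\xi\{x:r_n(a(g)^{-1}x)\ne r_n(x)\}<\epsilon-\|\Theta(a,f')-\Theta(a,f)\|_\infty .
\]

Let $N>1/\epsilon$. Since $(r_n)_*\xi$ is nonatomic, Lyapunov's convexity theorem gives an $r_n$-measurable partition $A_1,\dots,A_N$ of $X$ that divides each of the sets \eqref{eq:sets}, for both $f$ and $f'$, into $N$ parts of equal measure. Let $f_j=f'$ on $A_1\cup\dots\cup A_j$, and $f_j=f$ elsewhere. Then $f_j$ has the same law as $f$, and
\[
\Big\|\Theta(a,f_j)-\tfrac jN\Theta(a,f')-\big(1-\tfrac jN\big)\Theta(a,f)\Big\|_\infty\le\delta .
\]
Write $f_j=f\circ T_j$, with $T_0=\id$ and $T_N=T$. The last inequality shows that $T_jaT_j^{-1}\in U$ for all $j$. Also $T_{j+1}T_j^{-1}\in V$, because $\xi(f_{j+1}\ne f_j)\le1/N$.
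\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turbulence}]
By Theorem~\ref{thm:dichotomy} and the correspondence principle, there is a residual orbit if $B$ is essentially free, and otherwise all orbits are meager. By Theorem~\ref{thm:generic} and the same principle, a generic action is a free extension. Proposition~\ref{prop:turbulent} completes the proof.
\end{proof}

\section{The automorphism group of a tree}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $K$ be the stabilizer of $o$, a compact group. Since $\mu$ is left $K$-invariant, harmonic functions on $G$ descend to the vertex set $G/K$. There they are the harmonic functions of the simple random walk. So $B$ is the space of ends with its $K$-invariant measure \cite{Ca}, and the stabilizers $G_b$ are noncompact. By Theorem~\ref{thm:residual}, it suffices to exhibit a smallest free extension.

Given an end $b$, each vertex has one neighbor in the direction of $b$. Its $q$ other neighbors are its \emph{children}. Let $L_b$ be the set of labelings $\ell$ of the vertices by $\{1,\dots,q\}$ that are bijective on the children of every vertex. Let $\upsilon_b$ be the measure on $L_b$ under which these bijections are independent and uniform. Then $g\upsilon_b=\upsilon_{gb}$, so
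\[
L=\{(b,\ell):\ell\in L_b\},\qquad\upsilon=\int\delta_b\times\upsilon_b\,d\beta(b)
\]
is an extension.

\emph{The space $L$ is essentially free.} Let $v_0,v_1,\dots$ be the ray from $o$ to $b$. The labels $\ell(v_i)$ are independent and uniform, so almost surely they are not eventually periodic. Suppose that $g$ fixes such a pair $(b,\ell)$. There is an integer $k$ with $gv_i=v_{i+k}$ for all large $i$, and the labels force $k=0$. As $g$ preserves labels, it fixes all descendants of these $v_i$. Every vertex is such a descendant, so $g=e$.

\emph{The only $G_b$-invariant probability measure on $L_b$ is $\upsilon_b$.} The stabilizer of a vertex $v$ in $G_b$ acts transitively on the finitely many labelings of the first $n$ generations below $v$. So an invariant measure is uniform on these labelings. Every finite set of vertices is contained in such a set of descendants.

\emph{The space $L$ is a factor of every free extension $\pi\colon(X,\xi)\to B$.} We may assume that the action on $X$ is free. Since $K$ is compact, there is a Borel map $w\colon X\to[0,1]$ whose nonempty level sets are exactly the $K$-orbits. For $x\in X$ define a function on the vertices by
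\[
w_x(go)=w(g^{-1}x).
\]
It is well defined, and $w_{gx}(gv)=w_x(v)$. It is also injective: if $w(g^{-1}x)=w(h^{-1}x)$, then freeness gives $gK=hK$.

Take children with respect to the end $\pi(x)$, and label the children of each vertex in increasing order of $w_x$. This defines $\ell_x\in L_{\pi(x)}$, and the map $x\mapsto(\pi(x),\ell_x)$ is equivariant. It sends $\xi_b$ to a $G_b$-invariant measure on $\{b\}\times L_b$, which must be $\delta_b\times\upsilon_b$. So it sends $\xi$ to $\upsilon$.

Thus $(L,\upsilon)$ is a smallest free extension, and its class is residual in $\cP_\mu(Z^G)$.
\end{proof}

\end{document}
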